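\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,esint}
\newcommand{\en}[1]{\left\langle #1\right\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\step}[1]{\medskip\noindent{\bf Step #1}.}
\newcommand{\argu}[1]{\medskip\noindent{\sc Argument for Step #1}.}
\newcommand{\pf}[1]{\bigskip\noindent{\sc Proof of #1}.}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Quantitative stochastic homogenization:\\ pointwise control of the Green's function by the corrector, without loss}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compare the mixed second derivative of the Green's function of an elliptic system in divergence form with its two-scale expansion. Bella, Giunti and Otto bounded the relative error by the rate of sublinearity of the corrector $(\phi,\sigma)$, for power rates, after local averaging, and up to a logarithm. We prove a deterministic pointwise bound that needs neither a rate nor any smallness. For every stationary ergodic ensemble it shows that the expected error is at most $C\mu(|x-y|)|x-y|^{-d-1}$, where $\mu$ is the growth of the corrector and $C$ depends only on dimension and ellipticity. Higher moments of the corrector transfer without loss as well, including in the critical cases. We also obtain the sharp form of the deterministic two-point estimate and, for symmetric scalar equations, a converse: the error of the Green's function controls the growth of $(\phi,\sigma)$.
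\end{abstract}

\section{A short overview: correctors, Green's functions, and the losses between them}

Quantitative homogenization of $-\nabla\cdot a\nabla$ usually has two parts. A probabilistic argument bounds the growth of the corrector and of its flux potential, and a deterministic argument converts this bound into an error estimate. For macroscopic data and the energy norm the conversion loses nothing. This note asks whether the same is true for the Green's function, where both the source and the observation are microscopic.

\medskip

Bella, Giunti and Otto \cite[Theorem 2, Corollary 3]{BGO} gave a first answer. If $a$ is symmetric and the corrector grows like $r^{1-\alpha}$, $0<\alpha<1$, around two points at distance $L$, then the error in the mixed derivative, averaged near these points, is $O(L^{-d-\alpha}\ln L)$. In the same range of exponents, Lu and Otto \cite[Lemma 1]{LO} estimated the far field of a localized source in the exterior energy norm without the logarithm.

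\medskip

More is known when the medium has more structure. The periodic case is treated in \cite{AL91,KLS}, independent conductances in dimension $d>2$ in \cite{MO}, and finite range of dependence in \cite[Chapters 8, 9]{AKM}. For $d>2$ and integrable correlations, second-order correctors yield expansions beyond the order $L^{-d-1}$ \cite{BGO2,CJOX}. This route is closed for $d=2$ and for strong correlations. In bounded domains and under a spectral gap assumption, Wang and Xu \cite[Theorem 1.4]{WX} prove an annealed first-order estimate for all $d\ge2$; it contains the square of the growth of the corrector and a further logarithm.

\medskip

There is, on the other hand, a bound on the Green's function itself that uses no structure at all. Delmotte and Deuschel \cite{DD} found that stationarity alone gives the optimal decay of the first moment of the mixed derivative; see \cite{MaO} for the elliptic statement and \cite{CGO} for systems.

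\medskip

The main contribution of this note is an estimate of that generality for the homogenization \emph{error} in the whole space, at exactly the rate of the corrector. It comes from a deterministic bound in which the dependence on the two variables is separated. The same bound gives a two-point estimate for arbitrary rates. For a single coefficient field a logarithm does occur at $\alpha=1$, whereas it never occurs in a stationary average. Finally, we prove the reverse implication, from the Green's function to the corrector.

\section{Setting and motivation}

Let $d\ge2$. We consider a measurable coefficient field $a$ on $\R^d$ and a constant coefficient $a_h$, both satisfying
\begin{equation}\label{ell}
\xi\cdot a\xi\ge\lambda|\xi|^2,\qquad |a\xi|\le\lambda^{-1}|\xi|.
\end{equation}
We use scalar notation, but except in Theorem \ref{Tconv} we allow systems, and $a$ may differ from its transpose $a^*$. The symbol $\lesssim$ hides a constant depending only on $d$, $\lambda$ and the number of equations, unless stated otherwise. Repeated spatial indices are summed, and $\|f\|_U:=(\fint_U|f|^2)^{1/2}$ is the \emph{averaged} norm.

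\medskip

We are given $\phi_i\in H^1_{loc}$ and $\sigma_{ijk}=-\sigma_{ikj}\in L^2_{loc}$ with
\begin{equation}\label{cor}
q_i:=a(e_i+\nabla\phi_i)=a_he_i+\nabla\cdot\sigma_i,\qquad(\nabla\cdot\sigma_i)_j:=\partial_k\sigma_{ijk},
\end{equation}
so that $x_i+\phi_i$ is $a$-harmonic. Likewise we are given $(\phi^*,\sigma^*)$ for $(a^*,a_h^*)$. We write
\[
\Phi:=(\phi,\sigma,\phi^*,\sigma^*),\qquad M\xi:=\xi_i(e_i+\nabla\phi_i),\qquad M_*\xi:=\xi_i(e_i+\nabla\phi_i^*),
\]
and measure sublinearity by
\[
\delta(z,r):=\frac1r\Big\|\Phi-\fint_{B_r(z)}\Phi\Big\|_{B_r(z)},\qquad
\bar\delta(z,r):=\sum_{k\ge0}2^{-\frac{kd}2}\delta(z,2^kr).
\]
The definition and Caccioppoli's estimate give
\begin{equation}\label{elem}
\delta(z,r)\le\Big(\frac sr\Big)^{\frac d2+1}\delta(z',s)\ \mbox{ if }B_r(z)\subset B_s(z'),\qquad
\|(M,M_*)\|_{B_r(z)}\lesssim1+\delta(z,2r).
\end{equation}
For smooth $v$, (\ref{cor}) yields the usual identity
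\begin{equation}\label{two}
a\nabla(v+\phi_i\partial_iv)=a_h\nabla v+(\phi_ia-\sigma_i)\nabla\partial_iv+\nabla\cdot(\partial_iv\,\sigma_i),
\end{equation}
whose last term is a divergence-free field in $L^2_{loc}$.

\medskip

For $g\in L^2(\R^d)$ let $Tg:=\nabla u\in L^2(\R^d)$, where $-\nabla\cdot a\nabla u=\nabla\cdot g$. The operator $T$ has norm at most $\lambda^{-1}$, and its adjoint is the operator belonging to $a^*$. By Lemma \ref{Lsep} below, $T$ has a locally square integrable kernel off the diagonal. We denote this kernel by $-\nabla_x\nabla_yG(x,y)$, which is consistent whenever the Green's function $G$ exists. Let $T_h$ be the operator and $G_h$ the fundamental solution belonging to $a_h$. The object of this note is
\[
\E(x,y):=\nabla_x\nabla_yG(x,y)+\partial_i\partial_jG_h(x-y)\,(e_i+\nabla\phi_i(x))\otimes(e_j+\nabla\phi_j^*(y)),
\]
the off-diagonal kernel of $MT_hM_*^t-T$.

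\medskip

Our motivation is the case of a stationary ergodic ensemble $\en\cdot$ of coefficient fields. Then \cite[Lemma 1]{GNO} provides $a_h$, satisfying (\ref{ell}) after a decrease of $\lambda$, and $\Phi$ with the following properties. The gradient $\nabla\Phi$ is stationary with $\en{|\nabla\Phi|^2}\lesssim1$, and almost surely $\delta(0,R)\to0$ as $R\uparrow\infty$ and
\begin{equation}\label{gauge}
-\triangle\sigma_{ijk}=\partial_jq_{ik}-\partial_kq_{ij}.
\end{equation}
For ensembles we always use this $\Phi$. Its growth is
\[
\mu(R):=\Big\langle\fint_{B_R}\Big|\Phi-\fint_{B_R}\Phi\Big|^2\Big\rangle^{\frac12}=R\en{\delta(0,R)^2}^{\frac12}.
\]
We have $\mu(R)\lesssim R$ by Poincar\'e's inequality, and $\mu(R)=o(R)$ by ergodicity.

\section{Main results}

Our first result is deterministic. It involves the corrector only on scales above the distance between the two points, and it requires no smallness.

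\begin{theorem}\label{Tpt}
Let $L:=|x_0-y_0|>0$ and $\bar\delta:=\bar\delta(y_0,L)<\infty$. There are functions $\omega,m\ge0$ on $U:=B_{L/8}(x_0)\cup B_{L/8}(y_0)$ with
\begin{equation}\label{om}
\|\omega\|_U\lesssim\bar\delta,\qquad\|m\|_U\lesssim1+\bar\delta,
\end{equation}
such that for almost every $(x,y)\in B_{L/8}(x_0)\times B_{L/8}(y_0)$
\begin{equation}\label{pt}
|\E(x,y)|\le L^{-d}\big(\omega(x)m(y)+m(x)\omega(y)\big).
\end{equation}
\end{theorem}

Unlike an $L^2$ bound in both variables, (\ref{pt}) can be integrated over the sets $\{x-y={\rm const}\}$, and this is what a stationary expectation does. Before exploiting this, we localize $\omega$ and $m$ at the two centers.

\begin{theorem}\label{Tloc}
There is $\delta_0=\delta_0(d,\lambda)\in(0,1]$ with the following property. Let $L:=|x_0-y_0|\ge16r$, and let $\delta(z,s)\le\delta_0$ for $z\in\{x_0,y_0\}$ and $r\le s\le L$. Then
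\begin{equation}\label{loc}
\|\E\|_{B_r(x_0)\times B_r(y_0)}\lesssim\frac1{L^d}\Big(\frac1L\int_r^L\big(\delta(x_0,s)+\delta(y_0,s)\big)\,ds+\bar\delta(y_0,L)\Big).
\end{equation}
\end{theorem}

No Dini condition is needed: small scales enter (\ref{loc}) only through their arithmetic mean. For power rates, that is, under the hypothesis of \cite{BGO} in scale-invariant form, we obtain the following.

\begin{corollary}\label{C}
Let $0<\alpha\le1$ and $L:=|x_0-y_0|\ge4r_*$. Suppose that $\delta(z,s)\le(r_*/s)^\alpha$ for $z\in\{x_0,y_0\}$ and $s\ge r_*$. Then
\[
\|\E\|_{B_{r_*}(x_0)\times B_{r_*}(y_0)}\le\frac{C(d,\lambda,\alpha)}{L^d}
\begin{cases}(r_*/L)^\alpha&\mbox{if }\alpha<1,\\ (r_*/L)\ln(L/r_*)&\mbox{if }\alpha=1.\end{cases}
\]
For every $d$ and $\alpha$ this rate is attained by a symmetric scalar coefficient field.
\end{corollary}

The $L^2$ norm of a kernel dominates the operator norm. Hence Corollary \ref{C} contains both Theorem 2 and Corollary 3 of \cite{BGO} without the logarithm, as is to be expected from \cite{LO}. The next theorem shows that in a stationary ensemble even the logarithm at $\alpha=1$ disappears.

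\begin{theorem}\label{Tann}
Let $\en\cdot$ be stationary and ergodic.

{\rm(a)} For almost every $(x,y)$,
\begin{equation}\label{ann}
\en{|\E(x,y)|}\lesssim\frac{\mu(|x-y|)}{|x-y|^{d+1}}.
\end{equation}

{\rm(b)} Let $\nu\ge1$ be nondecreasing, with $\nu(s)=O(s^{1-\alpha})$ at infinity for some $\alpha>0$. Suppose that
\begin{equation}\label{hyp}
\Big\langle\Big\|\Phi-\fint_{B_1}\Phi\Big\|_{B_1(x)}^p\Big\rangle^{\frac1p}\le C_p\,\nu(|x|)\quad\mbox{for all }x\in\R^d,\ p<\infty.
\end{equation}
Then for every $p<\infty$ there is $C_p'$ such that
\begin{equation}\label{annp}
\en{\|\E\|^p_{B_1(x)\times B_1(y)}}^{\frac1p}\le C_p'\,\frac{\nu(|x-y|)}{|x-y|^{d+1}}\quad\mbox{for }|x-y|\ge4.
\end{equation}
\end{theorem}

Part (a) involves no mixing condition, no smoothness and no local average. To apply part (b), consider an ensemble satisfying a multiscale logarithmic Sobolev inequality with weight $(1+\ell)^{-1-\beta}$, for instance a Lipschitz function of a Gaussian field with covariance $O((1+|x|)^{-\beta})$. By \cite[Theorem 2]{GNO2}, applied to $a$ and $a^*$, the bound (\ref{hyp}) holds with
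\[
\nu(s)=\begin{cases}(1+s)^{1-\beta/2}&\beta<2,\\ \ln(e+s)&\beta=d=2,\\ \ln^{1/2}(e+s)&\beta=2<d\ \mbox{ or }\ d=2<\beta,\\ 1&\beta>2\mbox{ and }d>2.\end{cases}
\]
Thus (\ref{annp}) holds with the same $\nu$. In particular, the error in the plane is $|x-y|^{-3}\ln^{1/2}|x-y|$ when $\beta>2$. To our knowledge, (\ref{ann}) and the logarithmic cases of (\ref{annp}) are new.

\medskip

Our last result goes in the opposite direction. It is stated in terms of the dimensionless error
\[
E(R):=\Big(\int_{B_R}\int_{B_{3R}\setminus B_{2R}}|\E(x,y)|^2\,dy\,dx\Big)^{\frac12}.
\]

\begin{theorem}\label{Tconv}
Let the equation be scalar and symmetric, with $(\phi^*,\sigma^*)=(\phi,\sigma)$, in coordinates in which $a_h={\rm id}$. Assume (\ref{gauge}) and $\delta(0,R)\to0$. Then for all sufficiently large $R$
\begin{equation}\label{conv}
E(R)\lesssim\sum_{k\ge0}2^{-\frac{kd}2}\delta(0,2^kR),\qquad\delta(0,R)\lesssim\sum_{k\ge0}(k+1)E(2^kR).
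\end{equation}
In particular, for $\alpha>0$ and $\gamma\in\R$, we have $E(R)=O(R^{-\alpha}\ln^\gamma R)$ if and only if $\delta(0,R)=O(R^{-\alpha}\ln^\gamma R)$.
\end{theorem}

For ensembles of such coefficients this shows that Theorem \ref{Tann}(b) is optimal. Indeed, let $\nu(s)\sim s^{1-\alpha}\ln^\gamma s$, and suppose that (\ref{annp}) holds for $p=2$ with $o(\nu)$ in place of $\nu$. Then $\en{E(R)}=o(\nu(R)/R)$, and by (\ref{conv}) the oscillation $R\delta(0,R)$ of the corrector is $o(\nu(R))$ in probability.

\medskip

The proofs rest on three lemmas. The first says that $T$ is of trace class off the diagonal. It is obtained by using the compactness statement \cite[Lemma 4]{BGO} once in each variable. Separable approximations of Green's functions for rough coefficients go back to Bebendorf and Hackbusch \cite{BH}.

\begin{lemma}\label{Lsep}
Let $B,B'$ be balls of radius $r$ whose centers are at least $4r$ apart. There are numbers $\tau_k\ge0$ with $\sum_k\tau_k\lesssim r^{-d}$, $a$-harmonic functions $u_k$ in $B$, and $a^*$-harmonic functions $u_k^*$ in $B'$, with $\|\nabla u_k\|_B=\|\nabla u_k^*\|_{B'}=1$, such that $T:L^2(B')\to L^2(B)$ has the kernel
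\[
-\nabla_x\nabla_yG(x,y)=\sum_k\tau_k\nabla u_k(x)\otimes\nabla u^*_k(y).
\]
\end{lemma}

The second lemma is an interior two-scale expansion whose error is \emph{linear} in $\delta$. Put $\mathcal L:=-\nabla\cdot a_h\nabla$, fix $\chi\in C_c^\infty(B_1)$ equal to $1$ on $B_{1/2}$, and let $K:=\chi G_h$. Then
\begin{equation}\label{par}
u-\rho*u=K*\mathcal Lu
\end{equation}
for a kernel $\rho\in C_c^\infty(B_1)$, matrix-valued for systems, whose derivatives are bounded in terms of $d$ and $\lambda$. Thus $\rho$ reproduces $a_h$-harmonic functions, and the Fourier transform of $\nabla^2K$ is bounded. We write $\rho_R:=R^{-d}\rho(\cdot/R)$, and $\rho^*$ for the kernel belonging to $a_h^*$.

\begin{lemma}\label{Lint}
Let $u$ be $a$-harmonic in $B_{4R}$ with $\|\nabla u\|_{B_{4R}}\le1$. Put $\bar u:=\rho_R*u$, $W:=\nabla u-M\nabla\bar u$ and $\delta:=\delta(0,4R)$. Then
\begin{equation}\label{int}
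\|W\|_{B_{2R}}\lesssim\delta.
\end{equation}
Moreover, in $B_{3R}$ there are $f,w,h,h'$ such that
\begin{gather}
|\nabla\bar u|+R|\nabla^2\bar u|\lesssim1,\qquad\mathcal L\bar u=\nabla\cdot f,\qquad|f|+R|\nabla f|\lesssim\delta,\label{ubar}\\
W=\nabla w+h',\qquad-\nabla\cdot a\nabla w=\nabla\cdot h,\qquad|h|+|h'|\lesssim\frac1R\Big|\Phi-\fint_{B_{4R}}\Phi\Big|+\delta.\label{wh}
\end{gather}
\end{lemma}

The proof uses Tartar's oscillating test functions. Working with spatial averages of $u$ itself, in the spirit of \cite{AKM}, avoids a boundary layer.

\medskip

The third lemma is not new, and it is not used for Theorems \ref{Tpt}, \ref{Tann}(a) and \ref{Tconv}. It contains the large-scale Lipschitz and Calder\'on--Zygmund estimates of \cite{AL87,AS,AD} in the form given to them in \cite{GNO}. We include a short proof in order to have them under exactly our hypotheses. We write $[f](z):=\|f\|_{B_1(z)}$, and note that by Fubini's theorem
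\begin{equation}\label{fub}
\|f\|_{B_s(z)}\lesssim\|[f]\|_{B_s(z)}\quad\mbox{for }s\ge1.
\end{equation}

\begin{lemma}\label{Lreg}
There is $\delta_0=\delta_0(d,\lambda)\in(0,1]$ such that the following holds.

{\rm(a)} If $\delta(z,s)\le\delta_0$ for $r\le s\le R$, and $u$ is $a$-harmonic in $B_R(z)$, then $\|\nabla u\|_{B_r(z)}\lesssim\|\nabla u\|_{B_R(z)}$.

{\rm(b)} Let $r:\R^d\to[1,\infty)$ be $\frac12$-Lipschitz, with $\delta(z,s)\le\delta_0$ whenever $s\ge r(z)$. Then for $2<p<\infty$ and $h\in L^2(\R^d)$,
\[
\int\|Th\|^p_{B_{r(z)}(z)}\,dz\le C(d,\lambda,p)\int[h]^p.
\]
\end{lemma}

Since $\delta$ is unchanged when $a$ and $a^*$ are exchanged, the last two lemmas also hold for $a^*$.

\section{Proofs}

{\sc Proof of Theorems \ref{Tpt} and \ref{Tloc}}. By scaling we may assume $L=16$, and we may assume $\bar\delta<\infty$. We apply Lemma \ref{Lsep} to $B_4(x_0)$ and $B_4(y_0)$. We then apply Lemma \ref{Lint} with $R=1$ to each $u_k$ and $u_k^*$, which gives $\bar u_k,W_k$ and $\bar u_k^*,W_k^*$. The proof has four steps.

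\step1 The averaged kernel $H(x,y):=\sum_k\tau_k\nabla\bar u_k(x)\otimes\nabla\bar u_k^*(y)$ satisfies
\begin{equation}\label{H}
|H(x,y)-\nabla^2G_h(x-y)|\lesssim\min\{1,\bar\delta\}\quad\mbox{on }B_2(x_0)\times B_2(y_0).
\end{equation}

\step2 Theorem \ref{Tpt} holds, for a suitable $C\lesssim1$, with
\begin{equation}\label{def}
\begin{aligned}
\omega&:=C\Big(\sum_k\tau_k|W_k|^2\Big)^{\frac12}+C\min\{1,\bar\delta\}|M|,&m&:=|M|&&\mbox{on }B_2(x_0),\\
\omega&:=C\Big(\sum_k\tau_k|W_k^*|^2\Big)^{\frac12},&m&:=\Big(\sum_k\tau_k|\nabla u_k^*|^2\Big)^{\frac12}+|M_*|&&\mbox{on }B_2(y_0).
\end{aligned}
\end{equation}

\step3 In the situation of Lemma \ref{Lint} with $R=1$, let $r\le1$ and $\delta(0,s)\le\delta_0$ for $r\le s\le4$. Then
\begin{equation}\label{Wloc}
\|W\|_{B_r}\lesssim\delta(0,4)+\int_r^2\delta(0,s)\,ds.
\end{equation}

\step4 Theorem \ref{Tloc} holds.

\argu1 The bound by a constant follows from (\ref{ubar}) and $\sum\tau_k\lesssim1$. For the bound by $\bar\delta$ we take $y_0=0$, fix $x$, $y$ and a unit vector $\xi$, and put $g:=\rho^*(y-\cdot)^t\xi$. This field is smooth and supported in $B_3$, and $\int\nabla u_k^*\cdot g=\nabla\bar u_k^*(y)\cdot\xi$. With $\nabla u:=Tg$ and $\nabla v:=T_hg$ we therefore have
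\[
H(x,y)\xi=(\rho*\nabla u)(x),\qquad\nabla^2G_h(x-y)\xi=(\rho*\nabla v)(x).
\]
The second identity is the reproducing property of $\rho^*$ and $\rho$, used once in each variable.

We normalize $\fint_{B_L}\Phi=0$. Comparing the averages on consecutive dyadic balls gives $\|\Phi\|_{B_{2^kL}}\lesssim\sum_{j=0}^k2^j\delta(0,2^jL)$. Hence
\begin{equation}\label{weight}
\big\|(1+|\cdot|)^{-d-1}\Phi\big\|_{L^2(\R^d)}\lesssim\sum_{k\ge0}2^{-k(\frac d2+1)}\sum_{j=0}^k2^j\delta(0,2^jL)\lesssim\bar\delta.
\end{equation}
We have $|\nabla v|\lesssim(1+|\cdot|)^{-d}$ and $|\nabla^2v|\lesssim(1+|\cdot|)^{-d-1}$. By (\ref{elem}) and (\ref{weight}), the function $w:=u-v-\phi_i\partial_iv$ thus has a square integrable gradient. By (\ref{two}) it solves
\[
-\nabla\cdot a\nabla w=\nabla\cdot\big((\phi_ia-\sigma_i)\nabla\partial_iv\big),
\]
so that $\|\nabla w\|_{L^2(\R^d)}\lesssim\bar\delta$ by the energy estimate and (\ref{weight}). Finally,
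\[
\rho*\nabla(u-v)=\rho*\nabla w+\nabla\rho*(\phi_i\partial_iv),
\]
and both terms are $\lesssim\bar\delta$ at $x$.

\argu2 Inserting $\nabla u_k=W_k+M\nabla\bar u_k$ and $\nabla u_k^*=W_k^*+M_*\nabla\bar u_k^*$ into Lemma \ref{Lsep}, we find
\begin{align*}
-\E(x,y)={}&\sum_k\tau_kW_k(x)\otimes\nabla u_k^*(y)+\sum_k\tau_k(M\nabla\bar u_k)(x)\otimes W_k^*(y)\\
&+M(x)\big(H(x,y)-\nabla^2G_h(x-y)\big)M_*(y)^t.
\end{align*}
The Cauchy--Schwarz inequality in $k$, (\ref{ubar}) and (\ref{H}) give (\ref{pt}). For $z\in\{x_0,y_0\}$ we have $B_4(z)\subset B_{2L}(y_0)$, and hence $\delta(z,4)\lesssim\bar\delta$. So (\ref{om}) follows from (\ref{int}), (\ref{elem}), $\sum\tau_k\lesssim1$, and $\min\{1,\bar\delta\}(1+\bar\delta)\le2\bar\delta$.

\argu3 Enlarging $r$ by at most a factor $2$, we may assume $r=r_J$, where $r_j:=2^{-j}$. Let $\Omega_j:=B_{r_j}\setminus B_{r_{j+1}}$ for $0\le j<J$, and $\Omega_J:=B_r$. By (\ref{elem}) it suffices to bound $\|W\|_{B_r}$ by
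\[
I:=\sum_{j=0}^JI_j,\qquad I_j:=r_j\big(\delta(0,r_j)+\delta(0,4)\big).
\]
We normalize the corrector scale by scale, much as in \cite{FO}. Let $c$ be the continuous radial function that equals $\fint_{B_{r_j}}\Phi$ on $\partial B_{r_j}$, is affine in $|x|$ between these spheres, and is constant on $B_r$. Denote its components by $c^\phi,c^\sigma,\ldots$, and put $\tilde\Phi:=\Phi-c$. Then $\tilde\sigma_i$ is skew, and
\[
\|\tilde\Phi\|_{\Omega_j}+r_j\sup_{\Omega_j}|\nabla c|\lesssim r_j\delta(0,r_j).
\]
Let $\xi:=\nabla\bar u(0)$ and $v:=\bar u-\xi\cdot x$, so that $|\nabla v|\lesssim|x|$ and $|\nabla^2v|\lesssim1$. The function $\tilde w:=u-\xi_i(x_i+\phi_i)-v-\tilde\phi_i\partial_iv$ satisfies
\[
W=\nabla\tilde w+h_1,\qquad h_1:=\tilde\phi_i\nabla\partial_iv-\partial_iv\nabla c_i^\phi.
\]
By (\ref{cor}), (\ref{ubar}) and the skew symmetry of $\tilde\sigma_i$,
\[
-\nabla\cdot aW=\nabla\cdot(a_h\nabla v+\partial_iv\,\nabla\cdot\sigma_i)=\nabla\cdot h_2,\qquad
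h_2:=f(0)-f-\tilde\sigma_i\nabla\partial_iv+\partial_iv\,\nabla\cdot c_i^\sigma.
\]
Thus $-\nabla\cdot a\nabla\tilde w=\nabla\cdot\tilde h$ in $B_1$ with $\tilde h:=ah_1+h_2$, and $\|(h_1,\tilde h)\|_{\Omega_j}\lesssim I_j$.

Let $\nabla w_j:=T(1_{\Omega_j}\tilde h)$. The energy estimate gives $\|\nabla w_j\|_{B_s}\lesssim I_j$ for $s\ge r_j/2$. For $j<J$ the function $w_j$ is $a$-harmonic in $B_{r_j/2}$, so that $\|\nabla w_j\|_{B_r}\lesssim I_j$ for all $j$ by Lemma \ref{Lreg}(a). The remainder $\tilde w-\sum_jw_j$ is $a$-harmonic in $B_1$. By (\ref{int}), the averaged norm of its gradient is $\lesssim I$ on $B_1$, and hence on $B_r$ by Lemma \ref{Lreg}(a). Adding these contributions and that of $h_1$ proves (\ref{Wloc}).

\argu4 Let $z\in\{x_0,y_0\}$. In view of (\ref{def}), Lemma \ref{Lreg}(a) and (\ref{elem}) give $\|m\|_{B_r(z)}\lesssim1$, and Step 3 gives $\|\omega\|_{B_r(z)}\lesssim\bar\delta+\int_r^2\delta(z,s)\,ds$. Now (\ref{loc}) follows from (\ref{pt}).\qed

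\pf{Corollary \ref{C}} If $L\ge16r$ for $r:=\delta_0^{-1/\alpha}r_*$, we apply Theorem \ref{Tloc} and evaluate the integral. Otherwise $L$ is comparable to $r_*$, and we use, with $r=r_*$, the bound
\begin{equation}\label{triv}
\|\E\|_{B_r(x_0)\times B_r(y_0)}\lesssim r^{-d}\big(1+\delta(x_0,2r)\big)\big(1+\delta(y_0,2r)\big)\quad\mbox{for }L\ge4r,
\end{equation}
which follows from Lemma \ref{Lsep} and (\ref{elem}).

\medskip

For the example, let $|\nabla f|\le\frac12$, and set
\[
\Psi(x):=x+f(x)e_1,\qquad a:=\det(D\Psi)\,(D\Psi)^{-1}(D\Psi)^{-t}.
\]
Then $a\nabla\Psi_i=(1+\partial_1f)e_i-\partial_if\,e_1$. Hence (\ref{cor}) holds with
\[
a_h={\rm id},\qquad\phi_i=f\delta_{i1},\qquad\sigma_{ijk}=f(\delta_{ij}\delta_{k1}-\delta_{ik}\delta_{j1}).
\]
The map $\Psi$ is bi-Lipschitz, and a change of variables gives $G(x,y)=G_h(\Psi(x)-\Psi(y))$. With $M=(D\Psi)^t$ we get
\[
\E(x,y)=M(x)\Big(\nabla^2G_h(x-y)-\nabla^2G_h\big(x-y+(f(x)-f(y))e_1\big)\Big)M(y)^t.
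\]
The map $\nabla^2G_h(z)=c_d|z|^{-d-2}(d\,z\otimes z-|z|^2{\rm id})$ is homogeneous and is an injective immersion on every open half-space bounded by a hyperplane through $0$. Therefore
\[
|\E(x,y)|\sim|f(x)-f(y)|\,|x-y|^{-d-1}.
\]
Take $f(x)=\varepsilon\int_0^{|x|}(1+s)^{-\alpha}ds$. By the Sobolev--Poincar\'e inequality with exponent $\frac{2d}{d+2}<d$, we have $\delta(z,s)\le s^{-\alpha}$ for all $z$ and $s$ if $\varepsilon$ is small. For $y_0=0$ and $r_*=1$, the increment $|f(x)-f(y)|$ is of order $L^{1-\alpha}$ if $\alpha<1$, and of order $\ln L$ if $\alpha=1$.\qed

\pf{Theorem \ref{Tann}} We proceed in four steps. From Step 3 on, we fix $p\ge2$, and constants may also depend on $p$, on the order of the moment considered, and on the data in (b).

\step1 For every $p\ge2$, $s>0$ and $t\ge1$,
\begin{equation}\label{sub}
\en{\delta(0,ts)^p}^{\frac1p}\lesssim\en{\delta(0,s)^p}^{\frac1p},\quad\mbox{and thus}\quad\en{\bar\delta(0,s)^p}^{\frac1p}\lesssim\en{\delta(0,s)^p}^{\frac1p}.
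\end{equation}

\step2 Part (a) holds.

\step3 Assume (\ref{hyp}). For $s\ge1$, the random variables $\bar\delta(z,s)$ and
\[
D(z,s):=\frac1s\Big(\fint_{B_s(z)}\Big[\Phi-\fint_{B_s(z)}\Phi\Big]^{2p}\Big)^{\frac1{2p}}
\]
are $\lesssim\nu(s)/s$ in every moment. Almost surely there is a function $r$ as in Lemma \ref{Lreg}(b), and it is dominated by a stationary field $r_0$ with finite moments of all orders.

\step4 Part (b) holds.

\argu1 Let $\Phi_s(z):=\fint_{B_s(z)}\Phi$. If $|z-z'|\le s$, the two balls overlap in a fixed proportion, so that $|\Phi_s(z)-\Phi_s(z')|\lesssim s\delta(z,s)+s\delta(z',s)$. Following a chain of $O(t)$ points and using stationarity, we obtain
\[
\en{\|\Phi-\Phi_s(0)\|_{B_s(z)}^p}^{\frac1p}\lesssim ts\en{\delta(0,s)^p}^{\frac1p}\quad\mbox{for }|z|\le ts.
\]
We cover $B_{ts}$ by $O(t^d)$ such balls and use Minkowski's inequality with exponent $\frac p2$.

\argu2 By stationarity, $\en{|\E(x,y)|}=\Gamma(x-y)$ almost everywhere for some function $\Gamma$. Let $L=|x_0|>0$ and $y_0=0$. By (\ref{sub}), $\bar\delta=\bar\delta(0,L)$ is almost surely finite. Theorem \ref{Tpt} and the Cauchy--Schwarz inequality give, for almost every $x\in B_{L/16}(x_0)$,
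\[
\fint_{B_{L/16}}|\E(x+z,z)|\,dz\lesssim L^{-d}\|\omega\|_U\|m\|_U\lesssim L^{-d}\bar\delta(1+\bar\delta).
\]
We take the expectation of the two outer terms. Since $\en{\bar\delta^2}^{1/2}\lesssim\mu(L)/L\lesssim1$, this yields $\Gamma\lesssim\mu(L)L^{-d-1}$ almost everywhere in $B_{L/16}(x_0)$. In this ball $\mu(L)\lesssim\mu(|x|)$, by (\ref{elem}) and (\ref{sub}). Countably many such balls cover $\R^d\setminus\{0\}$.

\argu3 By (\ref{fub}) we have $\delta(z,s)\lesssim D(z,s)$. Also by (\ref{fub}), $D(z,s)$ is bounded by a multiple of the same expression with $\fint_{B_1(z)}\Phi$ in place of $\fint_{B_s(z)}\Phi$. The moment bounds thus follow from (\ref{hyp}), stationarity and (\ref{sub}). Now set
\[
r_0(z):=\inf\big\{t\ge1:\ \delta(z,s)\le3^{-\frac d2-1}\delta_0\mbox{ for all }s\ge t\big\},\qquad
r(z):=\inf_{z'}\big(r_0(z')+\tfrac12|z-z'|\big).
\]
Since $\nu(s)/s\lesssim s^{-\alpha}$, Chebyshev's inequality, (\ref{elem}) and a union bound over dyadic radii show that $r_0$ has all moments. The function $r$ is $\frac12$-Lipschitz, and $1\le r\le r_0$. If $s>r(z)$, there is $z'$ with $r_0(z')<s$ and $B_s(z)\subset B_{3s}(z')$. Hence $\delta(z,s)\le\delta_0$ by (\ref{elem}), and by continuity this also holds for $s=r(z)$.

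\argu4 Let $L=|x_0-y_0|$. By (\ref{triv}) we may assume $R:=L/16\ge1$. If $u'$ is $a$- or $a^*$-harmonic in a ball $B_{2R}$, then
\begin{equation}\label{mv}
[\nabla u'](z)\lesssim r(z)^{\frac d2}\|\nabla u'\|_{B_{2R}}\quad\mbox{for }z\in B_R.
\end{equation}
This follows from Lemma \ref{Lreg}(a) if $r(z)\le R$, and is trivial otherwise.

In the situation of Lemma \ref{Lint}, we use (\ref{wh}) to write $W=T(1_{B_{2R}}h)+\nabla u'+h'$ in $B_{2R}$. Here $u'$ is $a$-harmonic, and $\|\nabla u'\|_{B_{2R}}\lesssim\delta(0,4R)$ by (\ref{int}). We apply Lemma \ref{Lreg}(b) to the first term and (\ref{mv}) to the second, and obtain
\[
\Big(\fint_{B_R}\big(r^{-\frac d2}[W]\big)^{2p}\Big)^{\frac1{2p}}\lesssim D(0,4R).
\]
We use this and (\ref{mv}) for every term of the rescaled definition (\ref{def}), noting that the columns of $M$ and $M_*$ are gradients of $a$- and $a^*$-harmonic functions. By Minkowski's inequality we get, for $z_0\in\{x_0,y_0\}$,
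\[
\Big(\fint_{B_R(z_0)}\big(r^{-\frac d2}[\omega]\big)^{2p}\Big)^{\frac1{2p}}\lesssim D(z_0,4R)+\bar\delta,\qquad[m]\lesssim r^{\frac d2}(1+\bar\delta)\ \mbox{ in }B_R(z_0).
\]
With (\ref{pt}) and the Cauchy--Schwarz inequality, this gives
\begin{multline*}
\fint_{B_R}\|\E\|^p_{B_1(x_0+z)\times B_1(y_0+z)}\,dz\lesssim L^{-dp}\big(D(x_0,4R)+D(y_0,4R)+\bar\delta\big)^p(1+\bar\delta)^p\\
\times\Big(\fint_{B_R}\big(r_0(x_0+z)\,r_0(y_0+z)\big)^{dp}\,dz\Big)^{\frac12}.
\end{multline*}
By stationarity, the left-hand side has expectation $\langle\|\E\|^p_{B_1(x_0)\times B_1(y_0)}\rangle$. By H\"older's inequality and Step 3, the right-hand side has expectation $\lesssim(\nu(L)L^{-d-1})^p$.\qed

\pf{Theorem \ref{Tconv}} The set $B_R\times(B_{3R}\setminus B_{2R})$ is covered by a bounded number of the products of balls in Theorem \ref{Tpt}, with $R\le L\le4R$ and $\bar\delta(y_0,L)\lesssim\bar\delta(0,R)$. Since $\bar\delta(0,R)\le1$ for large $R$, the first estimate in (\ref{conv}) follows.

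For the second, we write $\delta_\psi(R)$ for $\delta(0,R)$ with $\Phi$ replaced by a field $\psi$. The estimate follows by inserting Step 2 into Step 3 below. Throughout, $R$ is sufficiently large.

\step1 Let $A,A'$ be homogeneous first-order matrix differential operators with constant coefficients, and let $\mathcal A$ be the space of affine maps $\ell$ with $A\ell=0$. Let $\psi\in L^2_{loc}$ satisfy $\triangle\psi=A'A\psi$ and $\delta_\psi(R)\to0$, and put $Y(R):=\frac1R\min_{\ell\in\mathcal A}\|\psi-\ell\|_{B_R}$. Suppose that there are fields $F_R$ and numbers $\kappa(R)\ge0$ with
\begin{equation}\label{AF}
A\psi=\nabla\cdot F_R\ \mbox{ in }B_R,\qquad\frac1R\|F_R\|_{B_R}\le\kappa(R)+o(1)Y(R).
\end{equation}
Then $\delta_\psi(R)\le C(A,A')\sum_{k\ge0}\kappa(2^kR)$.

\step2 We have $\delta_\phi(R)\lesssim\sum_{k\ge0}E(2^kR)$.

\step3 We have $\delta_\sigma(R)\lesssim\sum_{k\ge0}\big(E(2^kR)+\delta_\phi(2^{k+2}R)\big)$.

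\argu1 Here constants depend on $A$ and $A'$. We rescale to $R=1$ and subtract the minimizing $\ell$ from $\psi$. Let $\bar\psi:=\rho_{1/2}*\psi$. Since $\triangle\psi=A'\nabla\cdot F$ in $B_1$, the rescaled identity (\ref{par}) and Plancherel's theorem give $\|\psi-\bar\psi\|_{B_{1/2}}\lesssim\|F\|_{B_1}$. We also have $|A\bar\psi(0)|\lesssim\|F\|_{B_1}$. By linear algebra, the first-order Taylor polynomial of $\bar\psi$ at $0$ is therefore within $C\|F\|_{B_1}$ of $\mathcal A$. Finally, $|\nabla^2\bar\psi|\lesssim Y(1)$ in $B_{1/2}$. For $\theta\le\frac12$ it follows that
\[
Y(\theta)\le C\theta Y(1)+C\theta^{-\frac d2-1}\|F\|_{B_1}.
\]
We fix a dyadic $\theta$ with $C\theta\le\frac14$, undo the scaling, and put $R_j:=\theta^{-j}R$. By (\ref{AF}),
\[
Y(R_j)\le\tfrac12Y(R_{j+1})+C\kappa(R_{j+1}).
\]
As $Y\le\delta_\psi$ is bounded at infinity, iteration yields $\sum_{j\ge0}Y(R_j)\lesssim\sum_{j\ge1}\kappa(R_j)$. The minimizers $\ell_j$ on $B_{R_j}$ satisfy $|\nabla\ell_j-\nabla\ell_{j+1}|\lesssim Y(R_j)+Y(R_{j+1})$ and $|\nabla\ell_j|\lesssim\delta_\psi(R_j)\to0$. Hence $\delta_\psi(R)\le Y(R)+|\nabla\ell_0|\lesssim\sum_jY(R_j)$.

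\argu2 Let $A\phi:=(\curl(S\phi))_S$, where $S$ runs through a basis of the trace-free symmetric matrices. For $k\ne l$, the choices $S=e_k\otimes e_k-e_l\otimes e_l$ and $S=e_k\otimes e_l+e_l\otimes e_k$ show that (no summation)
\[
\partial_k\phi_k-\partial_l\phi_l,\qquad\partial_l\phi_k+\partial_k\phi_l,\qquad\partial_n\phi_k\quad(n\ne k,l)
\]
are linear combinations of components of $A\phi$. Applying $\partial_k$, $\partial_l$, $\partial_n$ to them, respectively, and adding, we get $\triangle\phi_k$. So $\triangle\phi=A'A\phi$ for some $A'$.

To verify (\ref{AF}) we rescale to $R=1$. Let $\eta\in C_c^\infty(B_3)$ equal $1$ near $\overline{B_2}$. The function $-\triangle(\frac12\eta\,x\cdot Sx)$ has mean zero and compact support in the connected annulus $B_3\setminus\overline{B_2}$. It is thus the divergence of a fixed $g\in C_c^\infty(B_3\setminus\overline{B_2})$, and $T_hg=Sx$ in $B_2$. Put
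\[
\nabla v:=T_h(M^tg),\qquad Z:=Tg-M\nabla v.
\]
Then $\|Z\|_{B_1}\lesssim E(1)$, and $v$ is harmonic in $B_2$. In $B_1$ we have
\[
\partial_iv(x)-(Sx)_i=\int\partial_i\partial_jG_h(x-y)\,g(y)\cdot\nabla\phi_j(y)\,dy.
\]
An integration by parts gives $\sup_{B_1}|\nabla^2v-S|\lesssim\delta(0,3)$, which is $o(1)$ in the original variables.

In $B_1$ we have $\curl Z=-\curl(\partial_iv\nabla\phi_i)=\curl(\nabla^2v\,\phi)$. For $\ell\in\mathcal A$ we have $\curl(\nabla^2v\,\ell)=0$, because the third derivatives of $v$ cancel and $\nabla^2v$ is trace-free and symmetric at each point. Therefore
\[
\curl(S\phi)=\curl\big(Z+(S-\nabla^2v)(\phi-\ell)\big)\quad\mbox{in }B_1.
\]
This is (\ref{AF}) with $\kappa=CE$.

\argu3 Let $Q_{ij}:=\partial_k\sigma_{ijk}=q_{ij}-\delta_{ij}$. On tensor fields that are skew in the last two indices, define $A\sigma$ as the trace-free part of $Q$, so that $Q=A\sigma+t\,{\rm id}$ for a scalar $t$. From $\partial_jQ_{ij}=0$ we get $\partial_it=-\partial_j(A\sigma)_{ij}$. Hence $\nabla Q$ is a linear function of $\nabla A\sigma$, and (\ref{gauge}) gives $\triangle\sigma=A'A\sigma$.

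We again rescale to $R=1$, and keep $S$, $v$, $Z$ from Step 2. In $B_1$, (\ref{cor}) gives
\[
\nabla\cdot aZ=-\nabla\cdot(\partial_iv\,q_i)=\nabla\cdot(\sigma_i\nabla\partial_iv).
\]
For $\ell\in\mathcal A$, the divergence $\nabla\cdot(\ell_i\nabla\partial_iv)$ is a multiple of $\triangle v$ and so vanishes. Likewise $\nabla\cdot(\ell_iSe_i)=0$. Thus
\[
-S:Q=\nabla\cdot(\sigma_iSe_i)=\nabla\cdot\big(aZ+(\sigma_i-\ell_i)(S-\nabla^2v)e_i\big),
\]
which takes care of the symmetric part of $A\sigma$. For the skew part, the symmetry of $a$ gives $(e_j+\nabla\phi_j)\cdot q_i=(e_i+\nabla\phi_i)\cdot q_j$, that is,
\[
Q_{ij}-Q_{ji}=\nabla\cdot(\phi_iq_j-\phi_jq_i).
\]
We normalize $\fint_{B_4}\phi=0$. As $\delta_\phi(4)\le1$, De Giorgi's bound for $x_i+\phi_i$ shows $|\phi|\lesssim1$ in $B_2$. Let $\eta$ now be a cut-off function for $B_1$ in $B_2$. We test $\nabla\cdot q_j=0$ with $\eta^2|\phi|^2\phi_j$, sum over $j$, and drop the nonnegative term $2\eta^2(\phi_i\nabla\phi_i)\cdot a(\phi_j\nabla\phi_j)$. Young's inequality then gives
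\[
\int\eta^2|\phi|^2|\nabla\phi|^2\lesssim\int_{B_2}\big(|\phi|^2+|\phi|^4\big)\lesssim\delta_\phi(4)^2.
\]
So $\|\phi_iq_j\|_{B_1}\lesssim\delta_\phi(4)$, and (\ref{AF}) holds with $\kappa(R)=C(E(R)+\delta_\phi(4R))$.\qed

\pf{Lemma \ref{Lsep}} We start with a version of the Caccioppoli estimate with a negative norm from \cite{BGO}. If $w\in H^1(B_3)$ solves $-\nabla\cdot a\nabla w=\nabla\cdot h$, then
\begin{equation}\label{cacc}
\|\nabla w\|_{L^2(B_2)}\lesssim\|w\|_{H^{-d}(B_3)}+\|h\|_{L^2(B_3)}.
\end{equation}
Indeed, let $N(s):=\|w\|_{H^1(B_s)}$ and $2\le s<t\le3$, and let $\eta$ be a smooth cut-off function for $B_{(s+t)/2}$ in $B_t$. The usual Caccioppoli estimate gives $N(s)\lesssim(t-s)^{-1}\|\eta w\|_{L^2}+\|h\|_{L^2(B_3)}$. We insert $\|\eta w\|_{L^2}^{d+1}\le\|\eta w\|_{H^1}^{d}\|\eta w\|_{H^{-d}}$ and use Young's inequality:
\[
N(s)\le\tfrac12N(t)+C(t-s)^{-3d-1}\|w\|_{H^{-d}(B_3)}+C\|h\|_{L^2(B_3)}.
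\]
The standard iteration \cite[Lemma 6.1]{Giu} removes the term $\frac12N(t)$ and yields (\ref{cacc}).

\medskip

By scaling let $r=2$. Let $\mathcal H\subset L^2(2B)$ be the closed subspace of gradients of $a$-harmonic functions, and let $J:\mathcal H\to L^2(B)$ be the restriction. We claim that $J$ has Hilbert--Schmidt norm $\lesssim1$. Let $(\nabla v_n)$ be an orthonormal basis of $\mathcal H$, where $v_n$ has mean zero on $2B$ and is extended by zero. By Poincar\'e's and Bessel's inequalities, the Fourier transforms satisfy $\sum_n|\hat v_n(\xi)|^2\lesssim1$ for every $\xi$. By (\ref{cacc}),
\[
\sum_n\|\nabla v_n\|_{L^2(B)}^2\lesssim\int(1+|\xi|^2)^{-d}\sum_n|\hat v_n(\xi)|^2\,d\xi\lesssim1.
\]
The same holds for $J_*:\mathcal H_*\to L^2(B')$, defined with $a^*$ and $B'$.

As $2B$ and $2B'$ are disjoint, $T:L^2(2B')\to L^2(2B)$ has its range in $\mathcal H$, and its adjoint has its range in $\mathcal H_*$. It therefore vanishes on $\mathcal H_*^\perp$ and induces an operator $T_0:\mathcal H_*\to\mathcal H$ of norm at most $\lambda^{-1}$. The adjoint $J_*^t$ is extension by zero followed by the projection onto $\mathcal H_*$. Hence $T:L^2(B')\to L^2(B)$ equals $JT_0J_*^t$, and has trace norm $\lesssim1$. Its singular value decomposition is the desired expansion, because the singular vectors for nonzero singular values lie in the ranges of $J$ and $J_*$.\qed

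\pf{Lemma \ref{Lint}} We may assume $R=1$ and $\fint_{B_4}\Phi=0$. For $\zeta\in C_c^\infty(B_4)$ we test the equation for $u$ with $\zeta+\phi_i^*\partial_i\zeta$. By (\ref{two}) for $a^*$,
\[
\int\nabla\zeta\cdot a_h\nabla u=-\int\nabla u\cdot(\phi_i^*a^*-\sigma_i^*)\nabla\partial_i\zeta.
\]
In other words, $\mathcal Lu=\partial_i\partial_jF_{ij}$ in $B_4$, where $|F|\lesssim|\Phi||\nabla u|$. Extending $F$ by zero, we have $\|F\|_{L^1}\lesssim\delta$. This gives (\ref{ubar}) with $f_i:=\partial_j\rho*F_{ij}$; the first bound there follows from $\nabla\bar u=\rho*\nabla u$.

By (\ref{par}), $u-\bar u$ agrees in $B_3$ with $\partial_i\partial_jK*F_{ij}$, whose Fourier transform is $\lesssim\delta$ pointwise. Hence $w:=u-\bar u-\phi_i\partial_i\bar u$ satisfies $\|w\|_{H^{-d}(B_3)}\lesssim\delta$. By (\ref{two}), the relations (\ref{wh}) hold with
\[
h:=(\phi_ia-\sigma_i)\nabla\partial_i\bar u-f,\qquad h':=\phi_i\nabla\partial_i\bar u.
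\]
Now (\ref{int}) follows from (\ref{cacc}).\qed

\pf{Lemma \ref{Lreg}} (a) We may assume $z=0$ and $r\le R/2$. For small $\delta_0$,
\begin{equation}\label{nd}
\|M\xi\|_{B_s}\sim|\xi|\quad\mbox{for }r\le s\le R/2.
\end{equation}
The upper bound is (\ref{elem}). For the lower bound, a smooth average of $M\xi$ on $B_s$ differs from $\xi$ by at most $C\delta_0|\xi|$, by an integration by parts.

Let $X(s):=\min_\xi\|\nabla u-M\xi\|_{B_s}$, with minimizer $\xi(s)$. We apply Lemma \ref{Lint} on $B_s$ to $v:=u-\xi_i(s)(x_i+\phi_i)$, and use $\xi(s)+\nabla\bar v(0)$ as a competitor. For $\theta\le\frac12$, $\theta s\ge r$ and $s\le R/2$ we obtain
\begin{equation}\label{exc}
X(\theta s)\le C\big(\theta+\theta^{-\frac d2}\delta_0\big)X(s)\le\tfrac12X(s),
\end{equation}
where we first fix $\theta$ and then $\delta_0$. By (\ref{nd}), $|\xi(\theta s)-\xi(s)|\lesssim X(s)$. Summing along the radii $s_j=\theta^jR/2\ge r$, we find $X(s_j)+|\xi(s_j)|\lesssim\|\nabla u\|_{B_R}$. The last of these radii is comparable to $r$, which proves (a).

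\medskip

(b) Let $X(z,s)$ and $\xi(z,s)$ be defined as above, for the field $Th$ on $B_s(z)$. Let $N(z):=\sup_{s\ge1}\|h\|_{B_s(z)}$. By (\ref{fub}) and the maximal inequality, $\int N^p\le C\int[h]^p$. Applying (\ref{exc}) to $Th-T(1_{B_s(z)}h)$ gives
\[
X(z,\theta s)\le\tfrac12X(z,s)+CN(z)\quad\mbox{for }\theta s\ge r(z).
\]
Since $X(z,s)\to0$ as $s\uparrow\infty$, it follows that $X(z,s)\lesssim N(z)$ for all $s\ge r(z)$. With $\Xi(z):=\xi(z,r(z))$ we thus have $\|Th\|_{B_{r(z)}(z)}\lesssim|\Xi(z)|+N(z)$, and it remains to estimate $\Xi$.

As $r(x)\sim r(z)$ for $x\in B_{r(z)}(z)$, Fubini's theorem gives
\begin{equation}\label{fub2}
\int\|f\|^2_{B_{r(z)}(z)}\,dz\lesssim\int|f|^2.
\end{equation}
In particular $\Xi\in L^2$, by (\ref{nd}). Given $z$ and $s>0$, put $t:=3\max\{s,r(z)\}$ and $\xi:=\xi(z,t)$. For $z'\in B_s(z)$ we have $B_{r(z')}(z')\subset B_t(z)$, and by (\ref{nd})
\[
|\Xi(z')-\xi|\lesssim\|Th-M\xi\|_{B_{r(z')}(z')}.
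\]
If $s\le r(z)$, we use that $r(z')\ge t/6$. If $s>r(z)$, we apply (\ref{fub2}) to $1_{B_t(z)}(Th-M\xi)$. In both cases $\|\Xi-\xi\|_{B_s(z)}\lesssim X(z,t)\lesssim N(z)$. So the sharp maximal function satisfies $\Xi^\#\lesssim N$. The Fefferman--Stein inequality \cite{FS}, which states that $\|\Xi\|_{L^p}\le C(d,p)\|\Xi^\#\|_{L^p}$ for $\Xi\in L^2$ and $2<p<\infty$, concludes the proof.\qed

\end{document}
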